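\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SLZ}{\operatorname{SL}_2(\Z)}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Periodicity of Taylor coefficients]{An elementary proof of periodicity for Taylor coefficients of half-integral weight modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

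\begin{document}

\begin{abstract}
Guerzhoy, Mertens, and Rolen showed that the normalized Taylor coefficients of a half-integral weight modular form at a CM point are eventually periodic modulo powers of a split prime. Their proof rests on Katz's geometric theory of $p$-adic modular forms. Here we give a short proof that uses only Fourier expansions of classical modular forms. We also show that the normalization has to depend on the level if the prime divides it.
\end{abstract}

\maketitle

\section{Introduction}

A modular form can be expanded at a cusp or at a point of the upper half-plane $\HH$, and at a CM point the second expansion inherits congruences from the first. Write $q:=e^{2\pi i\tau}$ and $D:=q\frac{d}{dq}$, and let
\[
\partial:=D-\frac{w}{4\pi\Im(\tau)}
\]
be the operator raising the weight from $w$ to $w+2$. The Taylor expansion of a form $f$ of weight $w$ around $\tau_0=x_0+iy_0$ is (cf.\ \cite[Proposition 17]{Zagier})
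\begin{equation}\label{eqtaylor}
(1-z)^{-w}f\left(\frac{\tau_0-\overline{\tau_0}z}{1-z}\right)=\sum_{n=0}^\infty\partial^nf(\tau_0)\frac{(-4\pi y_0z)^n}{n!}\qquad(|z|<1).
\end{equation}
If $f$ has integer Fourier coefficients, then by Euler's theorem the series $D^nf$ are eventually periodic in $n$ modulo every prime power. The problem is to carry this over to the numbers $\partial^nf(\tau_0)$.

For forms of level one, Datskovsky and Guerzhoy \cite{DG} studied these numbers at split primes, and Larson and Smith \cite{LS} at non-split primes. Interest in half-integral weight comes from a conjecture of Romik \cite{Romik} on the theta function $\Theta(\tau):=\sum_{n\in\Z}q^{n^2}$ at $\tau_0=i/2$. Scherer \cite{Scherer}, Wakhare \cite{Wakhare}, and Krattenthaler and M\"uller \cite{KM} treated that example through recursions special to it. The general result is due to Guerzhoy, Mertens, and Rolen \cite[Theorem 1.2]{GMR}, and our aim is to give it a simpler proof.

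To state it, fix a prime $p>3$ and let $\cO$ be the ring of algebraic numbers that are integral at every prime above $p$. By $x\equiv y\pmod{p^m}$ we mean $x-y\in p^m\cO$. Congruences of Fourier series are read coefficientwise, and a series is \emph{$p$-integral} if its coefficients lie in $\cO$. Let $E_w$ be the Eisenstein series of weight $w$ with constant term $1$, and put $\phi_w:=E_w/\Theta^{2w}$.

\begin{theorem}\label{thmmain}
Let $\tau_0$ be a CM point such that $p$ splits in $\Q(\tau_0)$ and the absolute norm of $\phi_{p-1}(\tau_0)$ is a $p$-adic unit. Choose $\Omega\in\C^\times$ with $\Omega^{2(p-1)}=E_{p-1}(\tau_0)$. Let $k,N\in\N$, and let $f\in M_{k-1/2}(\Gamma_1(4N))$ be $p$-integral.
\begin{enumerate}
\item If $p\nmid N$, then the numbers $\partial^nf(\tau_0)/\Omega^{2k+4n-1}$ lie in $\cO$, and
\begin{equation}\label{eqmain}
\partial^{n_1}f(\tau_0)/\Omega^{2k+4n_1-1}\equiv\partial^{n_2}f(\tau_0)/\Omega^{2k+4n_2-1}\pmod{p^{A+1}}
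\end{equation}
whenever $n_1,n_2>A\geq0$ and $n_1\equiv n_2\pmod{(p-1)p^A}$.
\item If $p\mid N$, the same holds with $\Omega/N^C$ in place of $\Omega$, where $C\in\N$ depends only on $N$.
\end{enumerate}
\end{theorem}

\begin{remark*}
The statement in \cite{GMR} does not separate the two cases, and asks for a constant depending only on $\tau_0$ and $p$. Part (1) provides one for all levels prime to $p$. Example \ref{exlevel} shows that no constant can serve for all levels divisible by $p$, so the dependence on $N$ in part (2) is necessary.
\end{remark*}

In \cite{GMR}, the passage from $D^nf$ to $\partial^nf(\tau_0)$ is made by a higher level version of \cite[Lemma 1]{DG}. That lemma comes from the $q$-expansion principle for $p$-adic modular forms and the comparison theorem of Katz \cite[Section 5.2 and Theorem 8.0.9]{Katz}. Hida \cite[Section 4]{Hida} reproved Katz's results by adapting an argument of Shimura \cite{ShimuraArith}, again within the geometric theory of $p$-adic modular forms.

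We use none of this theory. Instead, we write down a holomorphic modular form $G$ of level one whose Fourier expansion is $p$-adically close to $E_2$, and whose value at $\tau_0$ is $p$-adically close to that of
\[
E_2^*(\tau):=E_2(\tau)-\frac{3}{\pi\Im(\tau)}.
\]
Substituting $G$ for both $E_2$ and $E_2^*$ reduces \eqref{eqmain} to a congruence between two holomorphic forms of the same weight. The construction of $G$ is a variant of Serre's trace argument \cite[Section 3.2]{Serre}, and the fact that $E_2$ is a $p$-adic limit of modular forms is also his. We find the value of $G$ by means of a matrix fixing $\tau_0$, which is the device of Shimura and Hida. The choice of $\Omega$ and the use of Euler's theorem are as in \cite{DG,GMR}.

Section \ref{secforms} lists the standard facts that we assume. Section \ref{secproof} proves Theorem \ref{thmmain}, and Section \ref{secex} discusses Romik's sequence and levels divisible by $p$.

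\section{Modular forms and their derivatives}\label{secforms}

For a function $g$ of weight $w\in\Z$ and an integer matrix $M=\mat abcd$ of positive determinant, we set
\[
(g|M)(\tau):=(c\tau+d)^{-w}g(M\tau),
\]
with no determinant factor. This is a right action which respects products. Each coset $\SLZ M$ contains exactly one matrix $\mat ab0d$ with $a,d>0$ and $0\leq b<d$. We write $\eta$ for Dedekind's function and $\Delta:=\eta^{24}$, and we assume the following textbook facts.

\begin{itemize}
\item[(F1)] The function $j=E_4^3/\Delta=1728+E_6^2/\Delta$ takes algebraic integer values at CM points \cite[Chapter 5]{Lang}.
\item[(F2)] The space $M_w(\SLZ)$ has a basis of monomials $\Delta^rE_4^aE_6^b=q^r+\cdots$ with distinct $r\leq w/12$. In particular, a $p$-integral form of level one is an $\cO$-linear combination of these.
\item[(F3)] If a form $g$ of integer weight on a congruence subgroup has algebraic Fourier coefficients and $\gamma\in\SLZ$, then the coefficients of $g|\gamma$ lie in a number field and have bounded denominators \cite[Theorem 3.52 and Section 6.2]{ShimuraBook}.
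\item[(F4)] We have $E_{p-1}\equiv1\pmod p$ (von Staudt--Clausen). Hence $E_{p-1}^s\equiv1\pmod{p^{A+1}}$ if $p^A\mid s$.
\end{itemize}

Forms of half-integral weight carry the usual theta multiplier, so that $g\in M_w(\Gamma_1(4N))$ implies $g^2\in M_{2w}(\Gamma_1(4N))$. About derivatives we need only the following well-known lemma (cf.\ \cite[Lemma 2.5]{LS}).

\begin{lemma}\label{lemder}
Let $w\in\frac12\N$ and let $f\in M_w(\Gamma_1(4N))$ be $p$-integral. There are $p$-integral forms $f_{n,r}\in M_{w+2n-2r}(\Gamma_1(4N))$ such that
\[
D^nf=\sum_{r=0}^nf_{n,r}E_2^r\qquad\text{and}\qquad\partial^nf=\sum_{r=0}^nf_{n,r}(E_2^*)^r.
\]
\end{lemma}

\begin{proof}
If $g$ is a $p$-integral form of weight $u$, its Serre derivative $\vartheta g:=Dg-\frac u{12}E_2g$ is a $p$-integral form of weight $u+2$. This definition and Ramanujan's formula for $DE_2$ give
\begin{align*}
Dg&=\vartheta g+\tfrac u{12}E_2g,& DE_2&=\tfrac1{12}(E_2^2-E_4),\\
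\partial g&=\vartheta g+\tfrac u{12}E_2^*g,& \partial E_2^*&=\tfrac1{12}((E_2^*)^2-E_4).
\end{align*}
Both operators obey the product rule, so the lemma follows by induction on $n$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secproof}

\subsection{Preliminary results on integrality}

We first show that $p$-integral holomorphic forms have $p$-integral values. For $p\nmid L$, which is all that part (1) of the theorem requires, the next lemma is the classical fact that $p$-integrality does not depend on the cusp \cite[VII.3.12]{DR}. For $p\mid L$, bounds of this kind are obtained geometrically in \cite[VII.3.20]{DR} and \cite{Kling}. We include a direct proof, based on the norm argument of Sturm \cite{Sturm}.

\begin{lemma}\label{lemcusp}
For each $L\geq2$ there is $C=C(L)\in\N$ such that $L^{Cw}g|\gamma$ is $p$-integral for all $w\in\N$, all $p$-integral $g\in M_w(\Gamma(L))$, and all $\gamma\in\SLZ$.
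\end{lemma}

\begin{proof}
Fix a valuation $v$ of $\overline\Q$ above $p$. For a non-zero form $h$ with algebraic coefficients, let $v(h)$ be the least valuation of a coefficient, which exists by (F3). Let $o(h)\geq0$ be the least exponent of $q$ at which it occurs. Both quantities are additive in products. If $h$ has weight $u$, then
\begin{equation}\label{eqsturm}
\text{the mean of $o(h|\gamma)$ over $\gamma\in\SLZ$ is at most $u/12$,}
\end{equation}
where $\gamma$ is taken modulo a principal congruence subgroup fixing $h$. In level one this follows from (F2). In general, apply the level one case to $\prod_\gamma h|\gamma$.

Put $\mu:=[\SLZ:\Gamma(L)]$, $n:=L^{2\mu+1}$, $S:=\mat0{-1}10$, and $T:=\mat1101$. It suffices to show that every non-zero $g\in M_w(\Gamma(L))$ with algebraic coefficients satisfies
\begin{equation}\label{eqS}
v(g|S)\leq v(g)+13w\,v(n).
\end{equation}
Indeed, applied to $g|S$, this says that $S$ lowers $v$ by at most $13w\,v(n)$, while $T$ preserves $v$. Every element of $\SLZ/\Gamma(L)$ is a product of fewer than $\mu$ factors $S$ and $T$, so we can take $C=13\mu(2\mu+1)$.

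Suppose that \eqref{eqS} fails. Let $\tilde g:=g\Delta^w$, and consider
\[
h:=\sum_{r=1}^{2\mu}\tilde g|M_r\in M_{13w}(\Gamma(Ln)),\qquad M_r:=\begin{pmatrix}n&0\\-L^r&1\end{pmatrix}.
\]
Take $\gamma=\mat abcd\in\Gamma(L)$ with $c/a\equiv L^s\pmod{Ln}$ for some $1\leq s\leq2\mu$. The first column of $M_r\gamma$ is $(na,\,c-L^ra)$. For $r=s$ this is $n$ times a vector congruent to $(1,0)$ modulo $L$. For $r\neq s$ it is $L^{\min(r,s)}$ times a vector congruent to $(0,\pm1)$. These vectors are primitive, as $\det(M_r\gamma)=n$ is a power of $L$. Therefore
\[
M_s\gamma\in\Gamma(L)\begin{pmatrix}n&*\\0&1\end{pmatrix},\qquad
M_r\gamma\in\pm\Gamma(L)\,S\begin{pmatrix}e&*\\0&n/e\end{pmatrix}\quad(r\neq s,\ e=L^{\min(r,s)}).
\]
In $h|\gamma$, the term $r=s$ is thus $\tilde g(n\tau+*)$, of valuation $v(g)$. All other terms have valuation at least $v(g|S)-13w\,v(n)>v(g)$. Hence $h\neq0$ and $o(h|\gamma)=n\,o(\tilde g)\geq nw$.

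On $\Gamma(L)$, the residue $c/a$ is equidistributed among the $n$ multiples of $L$ modulo $Ln$, because left multiplication by $\mat10L1$ adds $L$ to it. So the matrices $\gamma$ just considered make up a proportion $2\mu/(\mu n)=2/n$ of $\SLZ$. The mean of $o(h|\gamma)$ is then at least $2w>13w/12$, contradicting \eqref{eqsturm}.
\end{proof}

\begin{lemma}\label{lemvalue}
Let $g$ be a form of integer weight $w$ on a congruence subgroup such that $g|\gamma$ is $p$-integral for all $\gamma\in\SLZ$. Then $g(\tau)/\eta(\tau)^{2w}\in\cO$ at every CM point $\tau$.
\end{lemma}

\begin{proof}
In level one this follows from (F1) and (F2). In general, $g$ is a root of the monic polynomial $\prod_\gamma(X-g|\gamma)$, where $\gamma$ runs over the cosets of the subgroup. Its coefficients are $p$-integral forms of level one.
\end{proof}

The forms $\Theta^2$ and $\Delta/\Theta^2=\eta(\tau)^{28}\eta(4\tau)^4/\eta(2\tau)^{10}$ on $\Gamma_1(4)$ are holomorphic and $p$-integral. By the two lemmas, $\Theta(\tau_0)/\eta(\tau_0)$ is a unit of $\cO$, and consequently $\phi_{p-1}(\tau_0)\in\cO$. The hypothesis on its norm makes $\phi_{p-1}(\tau_0)$ a unit, so $\Omega/\eta(\tau_0)$ is a unit as well. For any function $F$ of weight $w$ we now write
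\[
[F]:=F(\tau_0)/\Omega^{2w}.
\]
Then $[E_{p-1}]=1$, and $[g]\in\cO$ for every $g$ as in Lemma \ref{lemvalue}.

\begin{corollary}\label{corvalue}
If $w\in\frac12\N$ and $g\in M_w(\Gamma_1(4N))$ is $p$-integral, then $N^{Cw}[g]\in\cO$, where $C=C(4N)$. In particular, $[g]\in\cO$ if $p\nmid N$.
\end{corollary}

\begin{proof}
Lemmas \ref{lemcusp} and \ref{lemvalue}, applied to $g^2$, give $(4N)^{2Cw}[g]^2\in\cO$. The ring $\cO$ is closed under square roots and contains $1/2$.
\end{proof}

\begin{remark*}
The hypothesis on the norm is in fact automatic, although the proof of Theorem \ref{thmmain} does not need this. At each prime above $p$, the number $E_{p-1}(\tau_0)/\eta(\tau_0)^{2(p-1)}$ reduces to the Hasse invariant of a model of $\C/(\Z\tau_0+\Z)$ with discriminant $1$ \cite[Section 2.1]{KatzAntwerp}. For split $p$ the reduction is ordinary by Deuring's theorem \cite[Chapter 13, Theorem 12]{Lang}. So this number is a unit, and hence so is $\phi_{p-1}(\tau_0)$.
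\end{remark*}

\subsection{Approximation of $E_2$ by a modular form}

The following proposition is the heart of the proof.

\begin{proposition}\label{propE2}
For every $m\in\N$ there are a positive multiple $t$ of $p^m$ and a form $G\in M_{2+(p-1)t}(\SLZ)$ such that
\[
G\equiv E_2\pmod{p^m}\qquad\text{and}\qquad[G]\equiv[E_2^*]\pmod{p^m}.
\]
In particular, $[E_2^*]\in\cO$.
\end{proposition}

\begin{proof}
For an integer matrix $M$ of positive determinant, put $P_M:=E_2^*-\det(M)\,E_2^*|M$. This depends only on the coset $\SLZ M$, and $P_M|\gamma=P_{M\gamma}$ for $\gamma\in\SLZ$. For $M=\mat ab0d$ the non-holomorphic terms cancel:
\begin{equation}\label{eqP}
P_M(\tau)=E_2(\tau)-\frac ad\,E_2\left(\frac{a\tau+b}d\right).
\end{equation}
Thus every $P_M$ is a holomorphic modular form of weight $2$.

\emph{The Fourier expansion.} Let $Q\geq p^m$ be a power of $p$, set $t:=12Q(Q-1)/(p-1)$, and define
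\[
G:=\sum_MP_M\cdot\left(\frac{\Delta^Q}{\Delta|M}\right)^Q,
\]
where $M=\mat ab0d$ runs over the coset representatives of determinant $Q$. The summands are holomorphic on $\HH$ and are permuted by $\SLZ$. The quotient $\Delta^Q/(\Delta|M)$ is $d^{12}$ times a $p$-integral series with leading exponent $Q-a/d\geq0$. So $G$ is a modular form of level one and weight $2+(p-1)t$. Each summand with $d>1$ is divisible by $d^{12Q-1}$, hence by $Q$. Since $\Delta(\tau)^Q/\Delta(Q\tau)\equiv1\pmod p$, we are left with
\[
G\equiv\bigl(E_2(\tau)-QE_2(Q\tau)\bigr)\left(\frac{\Delta(\tau)^Q}{\Delta(Q\tau)}\right)^Q\equiv E_2\pmod Q.
\]

\emph{The value at $\tau_0$.} Choose integers $a_0\neq0$, $b_0$, $c_0$ with $a_0\tau_0^2+b_0\tau_0+c_0=0$, and now let
\[
M:=\begin{pmatrix}1-pb_0&-pc_0\\pa_0&1\end{pmatrix},\qquad\alpha:=1+pa_0\tau_0\in\cO.
\]
Then $M\tau_0=\tau_0$, so $[F|M]=\alpha^{-w}[F]$ in weight $w$. Moreover $\alpha\neq\bar\alpha$, and $\ell:=\det M=\alpha\bar\alpha$ is prime to $p$. Put $B:=E_{p-1}^t$ and $\delta:=BE_2^*-G$, and consider
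\begin{align*}
H&:=\delta\cdot(B|M)-\ell\,B\cdot(\delta|M)\\
&\phantom{:}=B\cdot(B|M)\,P_M-G\cdot(B|M)+\ell\,B\cdot(G|M).
\end{align*}
By the second line, $H$ is a holomorphic modular form on $\Gamma(\ell)$.

For $\gamma\in\SLZ$, the form $H|\gamma$ is given by the same formulas with $M$ replaced by the triangular matrix $M'$ in $\SLZ M\gamma$. By \eqref{eqP}, we may then replace $\delta$ in the first line by $BE_2-G$, which is divisible by $Q$. The action of $M'$ preserves $p$-integrality because $p\nmid\ell$. Hence $H|\gamma\equiv0\pmod Q$ for all $\gamma$, and Lemma \ref{lemvalue} gives $[H]\in Q\cO$. As $[B]=1$, the first line also gives
\[
[H]=\alpha^{-(p-1)t}\left(1-\ell\alpha^{-2}\right)[\delta]=\alpha^{-(p-1)t-1}(\alpha-\bar\alpha)\bigl([E_2^*]-[G]\bigr).
\]
Thus $[E_2^*]-[G]\in Q(\alpha-\bar\alpha)^{-1}\cO$. Since $\alpha$ does not depend on $Q$, this lies in $p^m\cO$ once $Q$ is large. Finally, $[G]\in\cO$ by Lemma \ref{lemvalue}, so $[E_2^*]\in\cO$.
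\end{proof}

\subsection{The periodicity}

\begin{proof}[Proof of Theorem \ref{thmmain}]
We have $\partial^nf(\tau_0)/\Omega^{2k+4n-1}=[\partial^nf]$. Let $f_{n,r}$ be as in Lemma \ref{lemder}.

(1) By Corollary \ref{corvalue}, all $[f_{n,r}]$ lie in $\cO$. As $[E_2^*]\in\cO$, so does $[\partial^nf]$. Take $G$ and $t$ from Proposition \ref{propE2} with $m=A+1$, and put
\[
F_n:=\sum_{r=0}^nf_{n,r}\,G^r\,E_{p-1}^{t(n-r)}.
\]
This is a holomorphic modular form on $\Gamma_1(4N)$ of weight $k-\frac12+n(2+(p-1)t)$. By Lemma \ref{lemder}, Proposition \ref{propE2}, and (F4),
\begin{equation}\label{eqF}
F_n\equiv D^nf\pmod{p^{A+1}}\qquad\text{and}\qquad[F_n]\equiv[\partial^nf]\pmod{p^{A+1}}.
\end{equation}

Let $n_1\geq n_2>A$ be congruent modulo $(p-1)p^A$. Then $\nu^{n_1}\equiv\nu^{n_2}\pmod{p^{A+1}}$ for every integer $\nu$: for $p\nmid\nu$ this is Euler's theorem, and otherwise both sides vanish. Hence $D^{n_1}f\equiv D^{n_2}f\pmod{p^{A+1}}$. The weights of $F_{n_1}$ and $F_{n_2}$ differ by $(p-1)s$ with $p^A\mid s$, so by \eqref{eqF} and (F4),
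\[
p^{-A-1}\left(F_{n_1}-E_{p-1}^sF_{n_2}\right)
\]
is a $p$-integral modular form. Corollary \ref{corvalue} yields $[F_{n_1}]\equiv[F_{n_2}]\pmod{p^{A+1}}$, and \eqref{eqF} turns this into \eqref{eqmain}.

(2) Let $w=k-\frac12+2n$ and $C=C(4N)$. Corollary \ref{corvalue} and $[E_2^*]\in\cO$ give $N^{Cw}[\partial^nf]\in\cO$. Replacing $\Omega$ by $\Omega/N^C$ multiplies $[\partial^nf]$ by $N^{2Cw}$, so the result lies in $N^{Cw}\cO\subseteq p^n\cO$. With this normalization, both sides of \eqref{eqmain} vanish modulo $p^{A+1}$.
\end{proof}

\section{Examples}\label{secex}

Since $\Omega$ is explicit, Theorem \ref{thmmain} is easily translated into other normalizations.

\begin{example}
Romik's integers $d(n)=1,1,-1,51,849,\dots$ are defined by
\[
(1-z)^{-1/2}\,\Theta\left(\frac i2\cdot\frac{1+z}{1-z}\right)=\Theta(i/2)\sum_{n=0}^\infty\frac{d(n)}{(2n)!}(\Phi z)^{2n},\qquad\Phi=\frac{\Gamma(1/4)^4}{8\sqrt2\,\pi^2}=\frac{\pi\,\Theta(i/2)^4}{2\sqrt2}.
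\]
Let $\tau_0=i/2$ and $p\equiv1\pmod4$. The hypotheses of the theorem hold by the remark after Corollary \ref{corvalue}. Comparison with \eqref{eqtaylor} gives $d(n)=32^n[\partial^{2n}\Theta]/[\Theta]^{8n+1}$, where $[\Theta]$ is a unit with $[\Theta]^{-2(p-1)}=\phi_{p-1}(i/2)$. For $2n>A$ we obtain
\[
d\left(n+\tfrac{p-1}2p^A\right)\equiv\lambda^{p^A}d(n)\pmod{p^{A+1}},\qquad\lambda:=32^{(p-1)/2}\phi_{p-1}(i/2)^2\in\cO^\times.
\]
In particular, $d(n)$ is periodic modulo $p^{A+1}$ for $n>A/2$. Congruences of this shape were found by other means in \cite{Wakhare,KM}.

The number $\lambda$ can be computed from $\phi_4(i/2)=33/4$ and $\phi_6(i/2)=-189/8$. For $p=13$, the identity $691E_{12}=441E_4^3+250E_6^2$ gives $\phi_{12}(i/2)\equiv7$ and $\lambda\equiv3\pmod{13}$. So $d(n+6)\equiv3d(n)\pmod{13}$ for $n\geq1$, which accounts for the period $18$ recorded in \cite{KM}.
\end{example}

Our second example shows that the two cases of Theorem \ref{thmmain} cannot be merged.

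\begin{example}\label{exlevel}
Let $\tau_0=i$ and $p=5$. The hypotheses hold, since $E_4(i)^3/\Delta(i)=1728$ is a unit. We claim that no $\Omega\in\C^\times$ satisfies \eqref{eqmain} for all of the forms
\[
f_r(\tau):=\Theta(\tau)E_6(\tau)^5\Delta(5^r\tau)\in M_{85/2}(\Gamma_1(4\cdot5^r))\qquad(r\geq1),
\]
which have integer coefficients. As $E_6$ has a simple zero at $i$, we have $\partial f_r(i)=0$ and $\partial^5f_r(i)=c\,\Delta(5^ri)$, with $c\neq0$ independent of $r$. So \eqref{eqmain} with $A=0$, $n_1=5$, and $n_2=1$ would give
\begin{equation}\label{eqbad}
c\,\Omega^{-105}\Delta(5^ri)\in5\cO\qquad\text{for all }r.
\end{equation}

Put $\rho(\tau):=5^{12}\Delta(5\tau)/\Delta(\tau)$ and $\rho_b(\tau):=\Delta(\frac{\tau+b}5)/\Delta(\tau)$ for $b$ modulo $5$. The six numerators are $p$-integral and are permuted by $\SLZ$, so by Lemma \ref{lemvalue} these functions take values in $\cO$ at CM points. The product expansion of $\Delta$ shows that
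\[
\rho\cdot\prod_{b\bmod5}\rho_b=5^{12}.
\]
From $(i\pm2)/5=-1/(i\mp2)$ we get $\rho_2(i)\rho_{-2}(i)=(i-2)^{12}(i+2)^{12}=5^{12}$, so $\rho(i)$ is a unit. If $\rho(\tau)$ is a unit at a CM point $\tau$, then $\rho_0(5\tau)=5^{12}/\rho(\tau)$ forces $\rho(5\tau)$ to be a unit too. By induction, $\Delta(5^ri)/\Delta(i)$ is $5^{-12r}$ times a unit. This contradicts \eqref{eqbad} for large $r$.
\end{example}

\end{document}
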